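# Greedy Sensor Selection for State Estimation: An Order-Optimal Barrier Approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we analyze the greedy selection of measurement functionals from an arbitrary library for state estimation with an $n$-dimensional reduced space. Binev, Cohen, Mula and Nichols introduced two orthogonal matching pursuit (OMP) algorithms for this task. In their model problem, they observed a nearly linear number of sensors, whereas their guarantees are of order $n^3$ and $n^5$. We propose a barrier variant of OMP and bound its number of sensors by one approximation constant of the reduced space and the Gram determinants of the library. The bound is optimal in order for every library whose determinants satisfy a doubling condition. For point sensors in Sobolev spaces it gives $O(n)$ sensors in every spatial dimension, with noise amplification of optimal order. We also remove the factor $n^2$ from the known estimate for worst-case OMP, and show that neither classical algorithm satisfies the new bound.

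## 1 Introduction

State estimation combines a few measurements of an unknown state $y$ with a reduced space $V$ of dimension $n$. In the parametrized-background data-weak approach [12, 3], the error is at most $\beta^{-1}\operatorname{dist}(y,V)$. Here $\beta$ is the inf-sup constant between $V$ and the span of the Riesz representers of the sensors. One therefore wants to reach a prescribed $\beta$ with as few sensors as possible. Finding the minimum is a sparse approximation problem, and is hard even for $n=1$ [13, 9].

Binev, Cohen, Mula and Nichols [4] proposed two greedy algorithms, collective OMP and worst-case OMP. After $m$ steps with weakness parameter $\kappa$, they obtained

$$
1-\beta^2\le \frac{J^2}{\kappa^2(m+1)}\qquad\text{and}\qquad 1-\beta^2\le \frac{n^2J^2}{\kappa^2(m+1)}, \tag{1}
$$

respectively, where $J$ is an $\ell^1$-type norm of a basis of $V$. For point sensors and the first $n$ sine functions in $H^1_0(0,1)$, $J$ is of order $n^{3/2}$. The estimates then require $n^3$ and $n^5$ sensors, although $O(n)$ equispaced points suffice and the experiments in [4] show nearly linear growth. This leaves two questions. Does a greedy algorithm for general libraries provably attain the optimal order? Is the factor $n^2$ in (1) necessary?

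The existence of good sampling sets is well understood through spectral sparsification [2] and its extensions to reproducing kernel Hilbert spaces [8, 6]. These constructions start from a reference measure on the sensors and its covariance operator. The algorithm below needs neither: it only uses the residuals that OMP computes anyway.

Our analysis combines two known ideas. The potential is a scale-invariant version of the barrier of Batson, Spielman and Srivastava [2], in the variational form of Allen-Zhu, Liao and Orecchia [1]. Controlling products of Gram–Schmidt distances by volumes follows the analysis of greedy algorithms in [7] and, for OMP with a single target vector, by Li and Siegel [11].

After the preliminaries in Section 2, we present the following contributions:

- In Section 3, we introduce barrier-OMP and bound its number of sensors for an arbitrary library. We compare it with any competing design and prove a matching lower bound.
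- In Section 4, we show that worst-case OMP satisfies the first estimate in (1) up to a constant. We then give examples in which the classical algorithms need order $n^{3/2}$ sensors and barrier-OMP needs $O(n)$.
- In Section 5, we prove that barrier-OMP selects $O(n)$ point sensors for every space with an inverse inequality, including spectral and spline spaces.

## 2 Preliminaries

Let $\mathcal Y$ be a real Hilbert space. The *library* is a bounded set $\mathcal D\subset\mathcal Y$ of Riesz representers, which need not be normalized. Let $\Phi:\mathbb R^n\to\mathcal Y$ be an isometry onto $V$, and let $\Pi_V=\Phi\Phi^*$. We write $|\cdot|$ for the Euclidean norm.

Given selected sensors $\omega_1,\omega_2,\dots$, let $\Pi_j$ be the orthogonal projection onto $W_j=\operatorname{span}\{\omega_1,\dots,\omega_j\}$. We set

$$
R_j=(I-\Pi_j)\Phi,\qquad M_j=R_j^*R_j=\Phi^*R_j,\qquad \sigma_j^2=\lambda_{\max}(M_j).
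$$

Then $M_0=I$, and the inf-sup constant $\beta_j=\inf_{v\in V}\|\Pi_jv\|/\|v\|$ satisfies $\beta_j^2=1-\sigma_j^2$. Step $j\ge0$ adds a sensor $\omega_{j+1}\notin W_j$, and

$$
M_{j+1}=M_j-g_jg_j^T,\qquad g_j=\frac{R_j^*\omega_{j+1}}{d_j},\qquad d_j=\operatorname{dist}(\omega_{j+1},W_j). \tag{2}
$$

We describe the library by its *volume numbers* and their counting function,

$$
\nu_\ell=\sup_{\omega_1,\dots,\omega_\ell\in\mathcal D}\det\big(\langle\omega_a,\omega_b\rangle\big)^{1/(2\ell)},\qquad
N(T)=\max\big(\{0\}\cup\{\ell\ge1:\ \ell\le T\nu_\ell^2\}\big).
$$

**Lemma 1.**

(i) The sequence $\nu_\ell$ is nonincreasing. Moreover, $N(T)\le\max\{k,T\nu_k^2\}$ for all $k\ge1$, and $N(aT)\le a(N(T)+1)$ for all $a\ge1$.

(ii) If a set $S$ of steps satisfies $\sum_{j\in S}d_j^{-2}\le T$, then $|S|\le N(T)$.

*Proof.* (i) Let $G$ be an invertible Gram matrix of order $\ell+1$, and let $G_i$ be $G$ without row and column $i$. Hadamard's inequality for $G^{-1}$ gives $(\det G)^\ell\le\prod_i\det G_i$. Hence $\nu_{\ell+1}\le\nu_\ell$, which also yields the first bound on $N$.

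For the second, let $\ell=N(aT)$ and $k=\lfloor\ell/a\rfloor$. If $k\ge1$, then $k\le T\nu_\ell^2\le T\nu_k^2$. In any case $k\le N(T)$, and $\ell<a(k+1)$.

(ii) Let $\ell=|S|\ge1$. The Gram determinant of the sensors chosen in the steps $S$ is at least $\prod_{j\in S}d_j^2$, since omitting other sensors can only increase the distances. The arithmetic–geometric mean inequality gives $T\ge\ell/\nu_\ell^2$. ∎

We next quantify how well the library sees the reduced space.

**Definition 1.** Let $K>0$ and $0\le\delta<1$. The space $V$ is *$(K,\delta)$-resolved* if every finite family $y_i\in\mathcal Y$ satisfies

$$
\Big(\sum_i\|\Pi_Vy_i\|^2\Big)^{1/2}\le K\sup_{\omega\in\mathcal D}\Big(\sum_i\langle y_i,\omega\rangle^2\Big)^{1/2}+\delta\Big(\sum_i\|y_i\|^2\Big)^{1/2}. \tag{3}
$$

**Proposition 1.** Each of the following conditions implies (3).

(a) For some probability measure $\mu$ on $\mathcal D$ and all $y\in\mathcal Y$,
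$$\|\Pi_Vy\|\le K\Big(\int\langle y,\omega\rangle^2d\mu\Big)^{1/2}+\delta\|y\|.$$

(b) There are sensors $\omega_1^*,\dots,\omega_{m_*}^*$ such that every $v\in V$ admits $c\in\mathbb R^{m_*}$ with
$$\Big\|v-\sum_ic_i\omega^*_i\Big\|\le\delta\|v\|,\qquad |c|\le\Lambda\|v\|.$$
Here $K=\Lambda\sqrt{m_*}$.

(c) For a measure $\rho$ on $\mathcal D$ and a function $c:\mathcal D\to\mathbb R^n$,
$$
\Phi x=\int (c(\omega)\cdot x)\,\omega\,d\rho(\omega)\quad\forall x\in\mathbb R^n,\qquad J:=\int|c|\,d\rho<\infty. \tag{4}
$$
Here $K=J$ and $\delta=0$.

(d) $\mathcal D$ is finite, and every $v\in V$ is a combination of sensors with coefficient $\ell^1$-norm at most $K_1\|v\|$. Here $K=2K_1\sqrt{\ln(2|\mathcal D|)}$ and $\delta=0$.

*Proof.* Case (a) follows from Minkowski's inequality. In case (b), pairing $y$ with unit vectors of $V$ gives (a) for the uniform measure on the $\omega_i^*$. In case (c), we have $\|\Pi_Vy\|=|\Phi^*y|\le\int|\langle y,\omega\rangle|\,|c|\,d\rho$, and Minkowski's inequality applies again.

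In case (d), $\|\Pi_Vy\|\le K_1\max_\omega|\langle y,\omega\rangle|$. We apply this to $y=\sum_i\xi_iy_i$ with independent standard Gaussians $\xi_i$. The centered Gaussian variables $X_\omega=\langle y,\omega\rangle$ satisfy $\mathbb E\max_\omega X_\omega^2\le4\ln(2|\mathcal D|)\max_\omega\mathbb EX_\omega^2$, which gives (3). ∎

The constant $J$ in (4) is the one in (1). In (b), we call $\delta$ the *accuracy* and $\Lambda$ the *noise amplification* of the design. Indeed, a data error of Euclidean norm $\eta$ changes the resulting estimate of $\langle y,v\rangle$ by at most $\Lambda\eta\|v\|$.

The constant $K$ limits the dimension of $V$.

**Proposition 2.** If $V$ is $(K,\delta)$-resolved, then $n\le eK^2\nu_n^2/(1-\delta)^2$.

*Proof.* Apply (3) to an orthonormal basis of a $k$-dimensional subspace $E\subset V$. This gives $\sup_\omega\|\Pi_E\omega\|\ge(1-\delta)\sqrt k/K$.

We choose $n$ sensors successively. Each nearly attains this supremum for the subspace $E\subset V$ orthogonal to the previous ones. Its distance to the span of the previous ones is then at least $\|\Pi_E\omega\|$. Hence $\nu_n^{2n}\ge n!\,((1-\delta)/K)^{2n}$, and $n!\ge(n/e)^n$ concludes the proof. ∎

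## 3 Barrier-OMP Algorithm

### 3.1 Problem Statement

Given $\varepsilon\in(0,1)$, we seek sensors with $\sigma_m\le\varepsilon$, that is, $\beta_m^2\ge1-\varepsilon^2$. We fix $\theta\ge1$ and set $\Theta=\theta(1+\theta)$. For a nonzero positive semidefinite $n\times n$ matrix $M$ with eigenvalues $\lambda_i$, we define the *barrier* $u(M)>\lambda_{\max}(M)$ by

$$
\sum_{i=1}^n\frac{u\lambda_i}{(u-\lambda_i)^2}=\Theta n. \tag{5}
$$

The left side decreases from $\infty$ to $0$, so the solution exists and is unique.

**Algorithm 1 (Barrier-OMP).** Start with $j=0$. While $\sigma_j>\varepsilon$:

1. Compute $u_j=u(M_j)$ and $A_j=(u_jI-M_j)^{-1}$.
2. Choose $\omega_{j+1}\in\mathcal D$ with $|A_jR_j^*\omega_{j+1}|\ge\kappa\sup_{\omega\in\mathcal D}|A_jR_j^*\omega|$.
3. Update $M_j$ by (2) and increase $j$.

Here $0<\kappa\le1$, with $\kappa<1$ if the supremum is not attained. Replacing $A_j$ by the identity gives collective OMP. Replacing it by the projection onto a leading eigenvector of $M_j$ gives worst-case OMP. The selection rule does not involve $K$, $\delta$ or $\varepsilon$.

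### 3.2 Stability Analysis

**Theorem 1.** Let $V$ be $(K,\delta)$-resolved, and assume
$$\gamma:=\varepsilon\sqrt{\theta/(1+\theta)}-\delta>0.$$
If Algorithm 1 has $\sigma_m>\varepsilon$, then

$$
m\le \Theta n\Big(3+4\ln\frac1\varepsilon\Big)+N\Big(\frac{4K^2}{\kappa^2\gamma^2}\Big). \tag{6}
$$

Every target $\varepsilon>\delta$ is admissible once $\theta$ is large enough.

*Proof.* Since $M_j$ decreases with $j$, we have $u_j>\sigma_j^2>\varepsilon^2$ for all $j\le m$.

*The potential.* For $u>\lambda_{\max}(M)$, let $t_i=\lambda_i/(u-\lambda_i)$ and

$$
f(M,u)=\Theta n\ln u+\sum_it_i=\Theta n\ln u+u\operatorname{tr}(uI-M)^{-1}-n.
$$

We have $u\,\partial_uf=\Theta n-\sum_i(t_i+t_i^2)$ and $t_i+t_i^2=u\lambda_i/(u-\lambda_i)^2$. Thus $u(M)$ minimizes $f(M,\cdot)$. At this minimizer, the mean $\bar t$ of the $t_i$ satisfies $\bar t+\bar t^2\le\theta+\theta^2$ by Jensen's inequality. Therefore

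$$
0\le\sum_it_i\le\theta n,\qquad \sum_it_i^2=\Theta n-\sum_it_i\ge\theta^2n. \tag{7}
$$

We write $F_j=f(M_j,u_j)$.

*Decrease in one step.* Let $j<m$ and $a_j=u_j|A_jg_j|^2$. Since $A_j\succeq u_j^{-1}I$, we have $g_j^TA_jg_j\le a_j$. Minimality of $u_{j+1}$ and the Sherman–Morrison formula give

$$
F_j-F_{j+1}\ge f(M_j,u_j)-f(M_{j+1},u_j)=\frac{a_j}{1+g_j^TA_jg_j}\ge\frac{a_j}{1+a_j}. \tag{8}
$$

To bound $a_j$ from below, we apply (3) to $y_i=R_jA_je_i$, $i=1,\dots,n$, where $e_i$ are the coordinate vectors. By (7) and (5),

$$
\sum_i\|\Pi_Vy_i\|^2=\operatorname{tr}(M_j^2A_j^2)\ge\theta^2n,\qquad
\sum_i\|y_i\|^2=\operatorname{tr}(M_jA_j^2)=\frac{\Theta n}{u_j}.
$$

Moreover, $\sum_i\langle y_i,\omega\rangle^2=|A_jR_j^*\omega|^2$. Using $u_j>\varepsilon^2$, we obtain

$$
K\sup_\omega|A_jR_j^*\omega|\ge\theta\sqrt n-\frac{\delta\sqrt{\Theta n}}{\varepsilon}=\frac{\gamma\sqrt{\Theta n}}{\varepsilon}>0.
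$$

In particular, $\omega_{j+1}\notin W_j$, so every step is well defined. The selection rule yields

$$
a_j\ge\frac{\kappa^2\gamma^2\,\Theta n\,u_j}{\varepsilon^2K^2d_j^2}. \tag{9}
$$

*Steps with $a_j\ge1$.* By (8), each such step decreases $F$ by at least $1/2$, and no step increases it. Since $u_0=1+1/\theta$,

$$
F_0=\Theta n\ln(1+1/\theta)+\theta n\le(1+2\theta)n\le\tfrac32\Theta n.
$$

On the other hand, $F_m\ge\Theta n\ln u_m>2\Theta n\ln\varepsilon$. There are thus at most $\Theta n(3+4\ln(1/\varepsilon))$ such steps.

*Steps with $a_j<1$.* Let $S$ be the set of these steps, and put $E_j=\exp(-F_j/(\Theta n))$. This sequence is nondecreasing. By (7) and $\theta\ge1$,

$$
e^{-1/2}u_j^{-1}\le E_j\le u_j^{-1}.
$$

For $j\in S$, the inequality $e^x\ge1+x$, together with (8) and (9), gives

$$
E_{j+1}-E_j\ge E_j\,\frac{a_j}{2\Theta n}\ge\frac{\kappa^2\gamma^2}{4\varepsilon^2K^2d_j^2}.
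$$

We sum over $S$ and use $E_m<\varepsilon^{-2}$ to find
$$\sum_{j\in S}d_j^{-2}\le \frac{4K^2}{\kappa^2\gamma^2}.$$
Lemma 1(ii) bounds $|S|$ by the second term in (6). ∎

### 3.3 Optimality

We first compare Algorithm 1 with an arbitrary competing design.

**Corollary 1.** Under the assumptions of Theorem 1, Algorithm 1 terminates with at most
$$C\,(n+K^2\nu_n^2)$$
sensors. If some design with $m_*$ sensors has accuracy $\delta$ and noise amplification $\Lambda$, it terminates with at most
$$C\,m_*\max\{1,\Lambda^2\nu_{m_*}^2\}$$
sensors. The constant $C$ depends only on $\theta,\kappa,\delta,\varepsilon$.

*Proof.* Combine (6) with Lemma 1(i) for $k=n$ and $k=m_*$, respectively. In the second case, we use Proposition 1(b) and the fact that $\delta<1$ forces $m_*\ge n$. ∎

By Proposition 2, $K^2\nu_n^2$ is always at least of order $n$. Whenever it is of this smallest order, the algorithm uses $O(n)$ sensors, which no method can improve. The next result shows that (6) is also sharp in its dependence on $K$, for each individual library.

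**Theorem 2.** Assume that $\nu_{2k}\ge c_0\nu_k>0$ for all $k\ge1$. Let $K>0$ and $k=N(c_0^4K^2/32)$.

(i) If $k\ge1$, there is a $(K,0)$-resolved space for which every design with $\beta>0$ has at least $k$ sensors.

(ii) For every $(K,0)$-resolved space, Algorithm 1 terminates with at most $C(k+1)$ sensors, where $C$ depends only on $c_0,\theta,\kappa,\varepsilon$.

*Proof.* (i) Choose $2k$ sensors whose Gram determinant is at least $(\nu_{2k}^2/2)^{2k}$. Let $s_1\ge\dots\ge s_{2k}>0$ be the nonzero eigenvalues of
$$Q=\frac1{2k}\sum_a\langle\cdot,\omega_a\rangle\omega_a.$$
They are the eigenvalues of the Gram matrix divided by $2k$. Their $k$-th elementary symmetric function is the sum of the principal minors of order $k$. Hence

$$
\prod_{i\le2k}s_i\ge\Big(\frac{\nu_{2k}^2}{4k}\Big)^{2k},\qquad
\prod_{i\le k}s_i\le\binom{2k}{k}\Big(\frac{\nu_k^2}{2k}\Big)^k\le\Big(\frac{2\nu_k^2}{k}\Big)^k.
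$$

Dividing and using $s_k^k\ge s_{k+1}\cdots s_{2k}$, we obtain

$$
s_k\ge\frac{\nu_{2k}^4}{32k\,\nu_k^2}\ge\frac{c_0^4\nu_k^2}{32k}\ge\frac1{K^2}.
$$

Let $V$ be spanned by $k$ leading eigenvectors of $Q$. Then $\|\Pi_Vy\|^2\le K^2\langle Qy,y\rangle$, so $V$ is $(K,0)$-resolved by Proposition 1(a). Since $\dim V=k$, fewer than $k$ sensors give $\beta=0$.

(ii) Proposition 2 gives $n\le N(eK^2)$. By Lemma 1(i), both terms of (6) are therefore at most $C(k+1)$. ∎

### 3.4 Computational Procedure

For a finite library, we store $b_j(\omega)=R_j^*\omega\in\mathbb R^n$. With $w_j=(I-\Pi_j)\omega_{j+1}/d_j$, the update is
$$b_{j+1}(\omega)=b_j(\omega)-\langle w_j,\omega\rangle g_j.$$
Compared with collective OMP, each step adds one $n\times n$ eigendecomposition, the scalar equation (5), and one multiplication by $A_j$ per library element.

The same algorithm can also control noise. Fix $\eta>0$, and let $f_{\omega,k}$, for $\omega\in\mathcal D$ and $k\in\mathbb N$, be an orthonormal basis of an auxiliary space $\mathcal Z$. In $\mathcal Y\oplus\mathcal Z$, we consider the space $V\oplus\{0\}$ and the library

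$$
\mathcal D_\eta=\{(\omega,\eta f_{\omega,k}):\ \omega\in\mathcal D,\ k\in\mathbb N\}.
$$

This models independent noise and allows repeated measurements.

**Lemma 2.** If $V$ is $(K,\delta)$-resolved by $\mathcal D$, then $V\oplus\{0\}$ is $(K,\delta)$-resolved by $\mathcal D_\eta$. If Algorithm 1 is run with $\mathcal D_\eta$, the resulting design has accuracy $\varepsilon$ and noise amplification at most $\varepsilon/\eta$.

*Proof.* For each $z\in\mathcal Z$, we have $\langle z,f_{\omega,k}\rangle\to0$ as $k\to\infty$. The supremum in (3) for a family $(y_i,z_i)$ is therefore at least that for the family $y_i$, which proves the first claim. At termination, every $v\in V$ has coefficients $c$ with
$$\Big\|v-\sum_ic_i\omega_i\Big\|^2+\eta^2|c|^2\le\varepsilon^2\|v\|^2.\qquad∎$$

## 4 Comparison with the Classical Algorithms

### 4.1 A Dimension-Free Bound for Worst-Case OMP

Worst-case OMP takes a unit leading eigenvector $x_j$ of $M_j$. It then selects $\omega_{j+1}$ with
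$$|\langle R_jx_j,\omega_{j+1}\rangle|\ge\kappa\,\alpha_j,\qquad \alpha_j:=\sup_\omega|\langle R_jx_j,\omega\rangle|.$$

**Theorem 3.** Assume (4). If worst-case OMP has $\sigma_m\ge\varepsilon>0$, then $m\le N(2J^2/(\kappa\varepsilon)^2)$. In particular, for a library in the unit ball and $m\ge1$,
$$1-\beta_m^2\le\frac{2J^2}{\kappa^2m}.$$

*Proof.* Let $B=\int cc^T/|c|\,d\rho$, with the integral taken over $c\neq0$. Then $\operatorname{tr}B=J$. For $j<m$ and $z\in\mathbb R^n$, (4) and the Cauchy–Schwarz inequality give

$$
\sigma_j^2\,|x_j\cdot z|=|\langle R_jx_j,\Phi z\rangle|\le\alpha_j\int|c\cdot z|\,d\rho\le\alpha_j\,(J\,z^TBz)^{1/2}.
$$

The choice $z=x_j$ shows that $\alpha_j>0$. We next choose $z=g_j$ and use $|x_j\cdot g_j|\ge\kappa\alpha_j/d_j$. For $\tau_j=\operatorname{tr}(BM_j)$, this yields

$$
\tau_j-\tau_{j+1}=g_j^TBg_j\ge\frac{\kappa^2\sigma_j^4}{J\,d_j^2}.
$$

Since $\sigma_j^2\ge\max\{\varepsilon^2,\tau_j/J\}$ and $\tau_j$ is nonincreasing,

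$$
\sum_{j<m}\frac1{d_j^2}\le\frac J{\kappa^2}\int_0^\infty\frac{d\tau}{\max\{\varepsilon^2,\tau/J\}^2}=\frac{2J^2}{\kappa^2\varepsilon^2}.
$$

Lemma 1(ii) proves the first claim. For the second, we take $\varepsilon=\sigma_m$ if $\sigma_m>0$ and use $N(T)\le T$. ∎

### 4.2 Lower Bounds

For the classical algorithms, $J$ cannot be replaced by $K$.

**Theorem 4.** Let $n=q^2$, where $q\ge2$ is a power of two, and let $\kappa=1$. There are $(\sqrt{6n},0)$-resolved spaces of dimension $n$, with orthonormal libraries, such that:

(i) collective OMP has $\beta=0$ after $(n-1)(q+1)$ steps;

(ii) worst-case OMP, with a suitable choice among leading eigenvectors, has $\beta^2=1/q$ after $nq$ steps.

For both spaces, Algorithm 1 reaches any fixed $\varepsilon$ with $O(n)$ sensors.

*Proof.* For an orthonormal library, it suffices to prescribe rows $b_\omega=\Phi^*\omega$ with $\sum_\omega b_\omega b_\omega^T=I$. Then $R_j^*\omega=b_\omega$ for every unselected sensor, and $I-M_j$ is the sum of $b_\omega b_\omega^T$ over the selected ones.

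(i) For each $i<n$, take one row $\sqrt{1-1/q}\,e_i$ and $q$ rows $e_i/q$. Add $2n$ rows $e_n/\sqrt{2n}$. Collective OMP selects rows in order of decreasing norm, so its first $(n-1)(q+1)$ sensors do not see $\Phi e_n$.

The coefficient $\ell^1$-norm of $\Phi e_i$ is at most $2$ for $i<n$, and is $\sqrt{2n}$ for $i=n$. Applying Minkowski's inequality to each basis vector gives (3) with $K^2\le4(n-1)+2n\le6n$.

(ii) For each $i$, take $q$ rows $e_i/q$. Add the $n$ rows of a $\pm1$ Hadamard matrix, multiplied by $\sqrt{(1-1/q)/n}$. As long as only rows of the first kind have been selected, $M_j$ is diagonal. We may then take $x_j=e_i$ for an index $i$ that has been selected least often.

Since $1/q>\sqrt{(1-1/q)/n}$, the next row is again of the first kind. After $nq$ steps, we thus have $I-M=I/q$.

The two groups contain $nq$ and $n$ rows, and have operator norms at most $q^{-1/2}$ and $1$. Each therefore contributes at most $\sqrt n$ to $K$, so $K\le2\sqrt n$.

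The last claim follows from Corollary 1 and $\nu_n\le1$. ∎

## 5 Point Sensors in Sobolev Spaces

### 5.1 Model Description

Let $\Omega\subset\mathbb R^p$ be a bounded Lipschitz domain, and let $s>p/2$ be an integer. We take $\mathcal Y=H^s(\Omega)$ or $H^s_0(\Omega)$, with any inner product that induces an equivalent norm. The library consists of the representers $\omega_x$ of the point evaluations at $x\in\Omega$.

We assume that $V$ satisfies an inverse inequality in dual form: for some $0<r\le s$,

$$
\|\Pi_Vy\|\le C_V\,n^{r/p}\,\|y\|_{H^{s-r}(\Omega)}\qquad\forall\,y\in\mathcal Y. \tag{10}
$$

Two standard families have this property with $C_V$ independent of $n$.

*Spectral spaces.* Let $V$ be spanned by the first $n$ $L^2$-orthonormal solutions of $\langle\phi_i,y\rangle=\lambda_i(\phi_i,y)_{L^2}$ for all $y\in\mathcal Y$. Then
$$\|\Pi_Vy\|^2=\sum_{i\le n}\lambda_i(\phi_i,y)_{L^2}^2\le\lambda_n\|y\|_{L^2}^2.$$
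The min–max principle with $n$ disjoint bump functions gives $\lambda_n\le Cn^{2s/p}$. Hence (10) holds with $r=s$. This includes the sine basis considered in [4].

*Spline and finite element spaces.* Use the standard inner product. Let $V$ consist of conforming piecewise polynomials of fixed degree on a shape-regular, quasi-uniform mesh of size $h\ge cn^{-1/p}$. For $|\alpha|\le s$, the derivative $\partial^\alpha$ maps $H^{s-1/4}(\Omega)$ continuously into $(H^{1/4}(\Omega))'$ [10, Section 1.4]. The standard inverse estimate gives $\|\partial^\alpha v\|_{H^{1/4}}\le Ch^{-1/4}\|v\|$ for $v\in V$. Hence (10) holds with $r=1/4$.

### 5.2 Number of Sensors and Noise Amplification

**Theorem 5.** Assume (10), and fix $\theta$, $\kappa$ and $\varepsilon$. Algorithm 1 terminates with at most $Cn$ point sensors.

If it is run with $\mathcal D_\eta$ for $\eta=n^{1/2-s/p}$, it again terminates with at most $Cn$ sensors, and the noise amplification is at most $\varepsilon\,n^{s/p-1/2}$. Every design with $O(n)$ sensors and fixed accuracy $\delta<1$ has noise amplification at least $c\,n^{s/p-1/2}$. The constants do not depend on $n$.

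*Proof.* We first bound $K$. Interpolation and Young's inequality turn (10) into

$$
\|\Pi_Vy\|\le C\big(n^{s/p}\|y\|_{L^2}\big)^{r/s}\|y\|^{1-r/s}\le C'n^{s/p}\|y\|_{L^2}+\frac\varepsilon2\|y\|.
$$

We apply Proposition 1(a) with the normalized Lebesgue measure. Thus $V$ is $(K,\varepsilon/2)$-resolved with $K\le Cn^{s/p}$. Since $\theta\ge1$, we have $\gamma\ge(2^{-1/2}-\tfrac12)\varepsilon>0$.

We next bound the volume numbers. Let $\mathcal E$ be a bounded extension operator into $H^s$ of a cube containing $\Omega$, and divide this cube into $k^p$ equal subcubes. Let $X\subset\mathcal Y$ be spanned by the representers of the moments of $\mathcal Ey$ of degree less than $s$ on the subcubes. Then $\dim X\le Ck^p$.

For $y\perp X$, the Bramble–Hilbert lemma and the Sobolev embedding [5] give $\|y\|_{L^\infty}\le Ck^{p/2-s}\|y\|$. By duality, $\operatorname{dist}(\omega_x,X)\le Ck^{p/2-s}$. Consequently, for each $i\ge1$ there is a space $X_i$ of dimension at most $i/2$ with
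$$\operatorname{dist}(\omega_x,X_i)^2\le Ci^{1-2s/p}\qquad\forall\,x\in\Omega.$$
For small $i$, we take $X_i=\{0\}$.

Let $G$ be the Gram matrix of $\ell$ point sensors, with eigenvalues $\lambda_1(G)\ge\dots\ge\lambda_\ell(G)$. The Eckart–Young theorem gives
$$\frac i2\,\lambda_i(G)\le\sum_{a=1}^{\ell}\operatorname{dist}(\omega_{x_a},X_i)^2\le C\ell\,i^{1-2s/p}.$$
Using $\ell^\ell/\ell!\le e^\ell$, we obtain for every $\eta\ge0$

$$
\det(G+\eta^2I)^{1/\ell}\le\prod_{i=1}^\ell\big(C\ell\,i^{-2s/p}+\eta^2\big)^{1/\ell}\le e^{2s/p}\big(C\ell^{1-2s/p}+\eta^2\big).
$$

Hence $\nu_n^2\le Cn^{1-2s/p}$, both for $\mathcal D$ and for $\mathcal D_\eta$ with the stated $\eta$. In both cases $K^2\nu_n^2\le Cn$. Corollary 1 and Lemma 2 now give the upper bounds.

Finally, Propositions 1(b) and 2 show that every design of accuracy $\delta$ satisfies
$$m_*\Lambda^2\ge\frac{(1-\delta)^2\,n}{e\,\nu_n^2}\ge c\,n^{2s/p}.$$
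For $m_*=O(n)$, this is the stated lower bound. ∎

**Remark 1.** For spectral spaces, (4) holds with the Lebesgue measure and $c_i(\omega_x)=\sqrt{\lambda_i}\,\phi_i(x)$, so $J\le Cn^{1/2+s/p}$. The proof above gives $N(T)\le CT^{p/(2s)}$. By Theorem 3, worst-case OMP with these unnormalized representers needs at most $Cn^{1+p/(2s)}$ sensors. For the sine basis this is $Cn^{3/2}$. We do not decide whether the classical algorithms need only $O(n)$ sensors in this particular example. Theorem 4 shows that such a bound cannot follow from (3) and the volume numbers alone.

## 6 Conclusion

We have shown that weighting the OMP residuals by a barrier resolvent gives a greedy sensor selection with order-optimal guarantees. For an arbitrary library, the number of sensors is controlled by the constants in (3) and the volume numbers. Under a doubling condition, no selection method has a better worst-case order. For point sensors in Sobolev spaces, the algorithm uses $O(n)$ sensors, and its regularized form also attains the optimal order of noise amplification. In addition, the factor $n^2$ in the earlier estimate for worst-case OMP is unnecessary.
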